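\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\W}{\mathbf W}
\newcommand{\T}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\cat}{\operatorname{cat}_0}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\op}[1]{\langle\!\langle #1\rangle\!\rangle}
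\begin{document}
\title{Homotopy operations and rational category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Halperin and Stasheff \cite{HS} and F\'elix \cite{F} described the rational homotopy types with a given cohomology algebra as perturbations of a resolution of that algebra. Oukili \cite{O} did the same for those with a given homotopy Lie algebra $\Pi^X=\pi_{*+1}\X\otimes\Q$. Blanc \cite[Theorem A]{B} identified the obstructions in the Lie case with higher homotopy operations: $\Pi^X$, together with a sequence of operations of orders $2,3,4,\dots$, determines the rational homotopy type of a simply-connected space $\X$. Sequences of invariants of this kind have since been constructed for integral homotopy types \cite{BJT}, for algebras over operads and properads \cite{E}, and for $C_\infty$-algebras \cite{Le}.

These sequences are infinite in general. The results known to us which cut them off do so for degree reasons, by comparing dimension with connectivity (see \cite{Z} and \cite[\S 3]{E}).

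We show here that the number of orders needed is controlled by the rational Lusternik--Schnirelmann category $\cat$, whatever the dimension and connectivity, and we find the exact bound.

\begin{tha}
Let $n\geq 2$, and let $\X$ and $\Y$ be simply-connected spaces of finite type and of rational category at most $n$. Then $\X$ and $\Y$ have the same rational homotopy type if and only if there is an isomorphism of Lie algebras $\varphi:\Pi^X\to\Pi^Y$ for which the higher homotopy operations of order at most $n-1$ vanish. For no $n\geq3$ can $n-1$ be replaced by $n-2$, even for finite complexes.
\end{tha}

\noindent(See Theorem \ref{tmain}; the operations are defined in \S\ref{dop}.) Every simply-connected finite complex has finite type and finite category. For $n=2$ no higher operation occurs at all, which gives the first part of the following corollary. Its second part makes no reference to operations.

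\begin{corb}
Let $\X$ and $\Y$ be simply-connected spaces of finite type.
\begin{enumerate}
\item[(a)] If both have rational category at most $2$, and their rational homotopy Lie algebras (or their rational Pontryagin algebras) are isomorphic, then $\X_\Q\simeq\Y_\Q$.
\item[(b)] If both have rational category at most $n$, where $n\geq2$, and their minimal Sullivan models are isomorphic modulo words of length greater than $n$, then $\X_\Q\simeq\Y_\Q$.
\end{enumerate}
\end{corb}

In $L_\infty$ terms, the brackets of arity at most $n$ on $\Pi^X$ classify the spaces of finite type and category at most $n$.

With one more order of operations, $\varphi$ itself is realized, and neither finite type nor any hypothesis on $\Y$ is required. We prove this in a form which applies to every simply-connected space, one skeleton at a time (Proposition \ref{preal}). That step is comparatively easy, and its mechanism is familiar from the relation between $A_n$-maps and Ganea spaces \cite{St,G}; compare \cite{FH,FTa}. The substance of Theorem A is the removal of the last order. Here $\varphi$ need not be realizable, and the conclusion fails if either finite type or the bound on $\cat\Y$ is dropped.

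It should be noted that F\'elix and Thomas \cite{FTh} proved that a rational space of category two is the cofibre of a map between wedges of spheres, and studied its homotopy Lie algebra. To our knowledge Theorem A is new even in that case. For $n\geq3$ category and cone length can differ \cite{PT}, and only the category enters below. For category one there is a $p$-local counterpart, the rigidity of $\Omega$ on co-H-spaces proved by Huang and Wu \cite{HW}. The statement is also analogous to Maranda's theorem \cite{M} that a $p$-adic representation of a finite group is determined by its reduction modulo a suitable power of $p$.

The proof joins the differentials of filtered models for $\X$ and $\Y$ by a straight line. The points of this line are not differentials, but they do square to zero on the first $2n$ stages of the resolution. The hypothesis on category compresses each model into the first $n$ stages, and making the compression respect the filtration costs exactly $n$ stages more. This lets us move both ends of the line to a common point, one degree at a time.

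\begin{subsec}\textbf{Notation and conventions.}
Vector spaces are over $\Q$, and spaces are pointed simply-connected CW complexes. Lie algebras are graded and, except for path objects, lie in positive degrees. We write DGL for differential graded Lie algebra, $\LL(W)$ for the free Lie algebra on $W$, and $L_X$ for a DGL model of $\X$, so that $H_*L_X=\Pi^X$. A space has \emph{finite type} if $\Pi^X$ is finite-dimensional in each degree. Category is normalized so that a point has category $0$. We use Quillen's equivalence of homotopy categories \cite{Q}, and the standard facts on Lie and Sullivan models in \cite{FHT,T}.
\end{subsec}

\begin{subsec}\textbf{Organization.}
Section \ref{clm} sets up filtered Lie models, and section \ref{cop} defines the operations. In section \ref{ccat} we relate the stages of a filtered model to category. Section \ref{caut} deals with filtered automorphisms, and section \ref{cint} carries out the interpolation between two models. Section \ref{crht} gives the examples which show that the results are sharp, and assembles the main theorem.
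\end{subsec}

\section{Lie models}\label{clm}

We shall need the usual lifting arguments for filtered models in a form which allows derivations whose square is small but not zero.

\begin{defn}
A \emph{resolution} is a bigraded Lie algebra $M=\bigoplus_{p\geq0,\,i\geq1}M_{p,i}$ with a differential $\partial$ of bidegree $(-1,0)$, whose homology is concentrated in $p=0$. We call $p$ the \emph{homological}, $i$ the \emph{internal}, and $p+i$ the \emph{total} degree. Signs are governed by the total degree. Elements are taken to be homogeneous in total degree, and Lie maps preserve it. Set
\[
F_pM=\bigoplus_{q\leq p}M_{q,*},\qquad J_mM=\bigoplus_{i\geq m}M_{*,i}.
\]
Thus $F_pM=0$ for $p<0$, and both $J_mM$ and $M/J_mM$ are resolutions.

For linear maps $\alpha,\beta$ we write $\alpha\equiv_r\beta$ if $\alpha-\beta$ carries $F_p$ into $F_{p-r}$ for all $p$. We write $\alpha\equiv\beta \bmod J_m$ if $\alpha-\beta$ takes values in $J_m$. A map is \emph{filtered} if it preserves each $F_p$. A \emph{perturbation} of $M$ is a derivation $\Delta$ of total degree $-1$ with $\Delta\equiv_2\partial$. We do not require $\Delta^2=0$.

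Filtered Lie maps and perturbations preserve each $J_m$. A map $\theta$ of total degree $-1$ with $\theta\equiv_20$ carries $J_m$ into $J_{m+1}$.
\end{defn}

\begin{lemma}\label{lexact}
Let $\Delta$ be a perturbation of a resolution $M$, and let $p\geq0$. Suppose that $y\in F_qM$, that $\Delta y\in F_{p-1}M$, and that $\Delta^2F_{q+1}M\subseteq F_{p-1}M$. Then $y\in F_pM+\Delta F_{q+1}M$.
\end{lemma}

\begin{proof}
Let $y_j$ be the nonzero component of $y$ of highest homological degree, and suppose $j>p$. Then $\partial y_j$ is the component of $\Delta y$ in homological degree $j-1$, so it vanishes. Hence $y_j=\partial x$ with $x\in M_{j+1,*}$. The element $y-\Delta x$ lies in $F_{j-1}M$ and satisfies the same hypotheses, so we may continue.
\end{proof}

In particular, if $\Delta^2=0$ then every cycle is homologous to an element of $F_0M$, and every boundary in $F_0M$ lies in $\Delta F_1M=\partial F_1M$. Thus $H_*(M,\Delta)=H_0(M,\partial)$.

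\begin{subsec}\textbf{Filtered models.}
The \emph{bigraded model} of a Lie algebra $\Pi$ is a resolution $(\LL,\partial)$ with $\LL=\LL(Z)$ free and $\partial Z\subseteq[\LL,\LL]$, together with a map $\rho:\LL_{0,*}\to\Pi$ inducing $H_0(\LL,\partial)\cong\Pi$. We write $Z_p$ for the generators of homological degree $p$, and put
\[
F_p=F_p\LL,\qquad J_m=J_m\LL,\qquad E_p=\LL(Z_0\oplus\dots\oplus Z_p),\qquad E_{-1}=0 .
\]
Note that $F_p\subseteq E_p$, that $F_0=E_0$, and that every perturbation carries $Z_p$ into $F_{p-1}$, and so preserves $E_p$. If $\Pi$ is finite-dimensional in each degree, then each $\LL/J_m$ is finite-dimensional.

A \emph{filtered model} is a DGL $(\LL,D)$, where $D$ is a perturbation with $D^2=0$. For any space $\Y$ and any isomorphism $\varphi:\Pi\to\Pi^Y$ there is such a $D$, with a quasi-isomorphism $(\LL,D)\to L_Y$ taking $y\in F_0$ to a representative of $\varphi\rho(y)$. This is the Lie version of the Halperin--Stasheff model; see \cite{O} and \cite[\S5]{B}.
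\end{subsec}

Call a DGL $A=(\LL(W_0\oplus W_1\oplus\cdots),d)$ \emph{cellular} if $dW_p\subseteq A_{p-1}$ for all $p$, where $A_p=\LL(W_0\oplus\dots\oplus W_p)$ and $A_{-1}=0$. Filtered models are cellular.

\begin{lemma}\label{lhep}
Let $\chi:A\to B$ be a map of DGLs with $A$ cellular. Suppose that a Lie map $g:A_p\to B$ agrees with $\chi$ on $A_{p-1}$, and differs from it on $W_p$ by boundaries. Then $g$ extends to a DGL map $A\to B$ homotopic to $\chi$.
\end{lemma}

\begin{proof}
Write $g(w)=\chi(w)+d\,b(w)$ for $w\in W_p$, with $b$ linear. The formula $w\mapsto\chi(w)+d(u\,b(w))$ defines a homotopy $A_p\to\Q[u,du]\otimes B$ which is constant on $A_{p-1}$. Evaluation at $u=0$ is a surjective quasi-isomorphism, so this homotopy extends to one on $A$ starting at $\chi$. Now evaluate at $u=1$.
\end{proof}

\begin{lemma}\label{lfilt}
Let $(\LL,D)$ be a filtered model, and let $\Delta$ be a perturbation of a resolution $M$ with $\Delta^2=0$. Let $\chi:(E_k,D)\to(M,\Delta)$ be a DGL map which is filtered on $E_j$, where $-1\leq j\leq k\leq\infty$. Then there is a filtered DGL map $E_k\to M$ which agrees with $\chi$ on $E_j$, and differs from $\chi$ on $F_0$ by boundaries.
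\end{lemma}

\begin{proof}
Suppose that $\chi$ is filtered on $E_{p-1}$, and let $z\in Z_p$. Then $\Delta\chi(z)=\chi(Dz)\in F_{p-1}M$, so $\chi(z)\in F_pM+\Delta M$ by Lemma \ref{lexact}. By Lemma \ref{lhep} we can make $\chi$ filtered on $E_p$ without changing it on $E_{p-1}$. Do this for $p=j+1,j+2,\dots$.
\end{proof}

\begin{lemma}\label{lext}
Let $n\geq2$, let $(\LL,D)$ be a filtered model, and let $\Delta$ be a perturbation of a resolution $M$ with $\Delta^2\equiv_{n+1}0$. Let $J=J_lM$ for some $l\geq1$. Suppose that $g:E_{n-1}\to M$ and $\bar f:\LL\to M/J$ are filtered Lie maps which intertwine $D$ with $\Delta$, and which agree modulo $J$ on $E_{n-1}$. Then $g$ extends to a filtered Lie map $f:\LL\to M$ which lifts $\bar f$ and satisfies $\Delta f\equiv_nfD$.
\end{lemma}

For $l=1$ we have $M/J=0$, and there is no condition involving $\bar f$.

\begin{proof}
Since $\Delta f-fD$ is a derivation along $f$, it is enough to check the congruence on generators. Suppose that $f$ has been defined on $E_{k-1}$, where $k\geq n$, and let $z$ be a basis element of $Z_k$. Choose $x\in F_kM$ lifting $\bar f(z)$. Then $y=fDz-\Delta x$ lies in $F_{k-1}J$, and
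\[
\Delta y=(\Delta f-fD)(Dz)-\Delta^2x\in F_{k-n-1}M .
\]
Apply Lemma \ref{lexact} to the resolution $J$, with $p=k-n$ and $q=k-1$. It gives $x'\in F_kJ$ with $y-\Delta x'\in F_{k-n}J$. Set $f(z)=x+x'$.
\end{proof}

\section{Higher homotopy operations}\label{cop}

Let $(\LL,D)$ be a filtered model for $\X$. The DGL $E_k$ models a complex built from a wedge of spheres by attaching cells in $k$ successive rounds. The operations are the obstructions to extending a map over these rounds.

\begin{defn}\label{dop}
Let $\varphi:\Pi^X\to\Pi^Y$ be a map of Lie algebras. A \emph{$k$-realization} of $\varphi$ is a DGL map $g:(E_k,D)\to L_Y$ such that $g(y)$ represents $\varphi\rho(y)$ for all $y\in F_0$. Since $DZ_1\subseteq\Ker\rho$, a $1$-realization always exists.

For $k\geq2$, the \emph{$k$-th order operation} is the subset
\[
\op{k}_\varphi\subseteq\Hom_{-1}(Z_k,\Pi^Y)
\]
consisting of the maps $z\mapsto[g(Dz)]$, as $g$ runs over all $(k-1)$-realizations. It \emph{vanishes} if it contains $0$.
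\end{defn}

Thus the operations of order at most $k$ vanish if and only if $\varphi$ has a $k$-realization. This condition does not depend on the model $L_Y$, because $E_k$ is cellular. Nor does it depend on the filtered model of $\X$. Indeed, by Lemma \ref{lfilt} any two filtered models are related by a filtered DGL map inducing the identity of $\Pi^X$, and such a map carries $E_k$ into $E_k$.

\begin{remark}
This is the DGL form of the operations of \cite[\S4]{B}. There one starts with a simplicial resolution by wedges of spheres, and coherent vanishing through order $k$ provides a map to $\Y$ from the $k$-skeleton of its realization. The spectral sequence of the skeletal filtration collapses onto $\Pi^X$, so the argument of Lemma \ref{lfilt} maps $E_k$ to that skeleton and yields a $k$-realization. In \cite[\S5]{B} such a simplicial resolution is built from the filtered model. Our proofs use only Definition \ref{dop}.
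\end{remark}

\begin{prop}\label{psull}
Let $\X$ and $\Y$ have finite type, with minimal Sullivan models $(\Lambda V,d)$ and $(\Lambda V',d')$, and let $k\geq1$. An isomorphism of differential algebras $\Lambda V/\Lambda^{>k+1}V\cong\Lambda V'/\Lambda^{>k+1}V'$ induces an isomorphism $\Pi^X\cong\Pi^Y$ which has a $k$-realization.
\end{prop}

\begin{proof}
Lift the given map to an isomorphism of free algebras. We may then assume that $V'=V$ and $(d-d')V\subseteq\Lambda^{>k+1}V$. In particular the quadratic parts of $d$ and $d'$ agree, which identifies $\Pi^X$ and $\Pi^Y$ with a single Lie algebra $\Pi$.

Quillen's construction on the duals of the two algebras gives Lie models $(M,\Delta)$ of $\X$ and $(M,\Delta')$ of $\Y$, where $M$ is free on the desuspended dual of $\Lambda^+V$. Give the dual of $\Lambda^{p+1}V$ homological degree $p$. The term of $\Delta$ dual to the product lowers homological degree by $1$. The term dual to the part of $d$ of word length $r$ lowers it by $r-1$. So the terms which lower it by exactly $1$ make $M$ the cobar-bar resolution of $\Pi$. Both $\Delta$ and $\Delta'$ are perturbations of this resolution, and $\Delta\equiv_{k+1}\Delta'$.

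By Lemma \ref{lfilt} there is a filtered DGL map $(\LL,D)\to(M,\Delta)$ inducing the identity of $\Pi$. It carries $E_k$ into the subalgebra generated by $F_kM$, on which $\Delta=\Delta'$. Its restriction to $E_k$ is therefore a $k$-realization in $(M,\Delta')$.
\end{proof}

\section{Resolutions and category}\label{ccat}

We now show that the stages $E_k$ behave like Ganea spaces. The first lemma is an algebraic form of Ganea's description of the fibres in his construction \cite{G}; for $k=1$ compare \cite{L}. No finiteness is assumed in this section.

\begin{lemma}\label{lganea}
Let $k\geq1$. Every bihomogeneous $\partial$-cycle $y\in E_k$ of positive homological degree can be written
\[
y=\partial u+\sum_j\omega_j(\partial x_{j1},\dots,\partial x_{jr_j}).
\]
Here $u\in E_k$ and $x_{jl}\in\LL_{k+1,*}$ are bihomogeneous, each $\omega_j$ is an iterated bracket of length $r_j\geq1$, and every summand has the bidegree of $y$.
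\end{lemma}

\begin{proof}
For $1\leq k\leq\infty$ let $I_k$ be the kernel of $E_k\to\Pi$, and let $I_k^{ab}=I_k/[I_k,I_k]$. As a subalgebra of a free Lie algebra, $I_k$ is free \cite[\S21]{FHT}. Its lower central series is finite in each internal degree. It thus gives a convergent spectral sequence of Lie algebras
\[
\LL\bigl(H_*(I_k^{ab})\bigr)\Longrightarrow H_*(I_k),
\]
whose differentials preserve internal degree, raise bracket length, and lower homological degree by $1$.

The ideal $I_\infty$ is acyclic, and hence so is $I_\infty^{ab}$. Otherwise a class of least internal degree in $H_*(I_\infty^{ab})$ would survive.

Now let $k$ be finite. The ideal $I_k$ is generated by $\Ker\rho$ and $Z_1,\dots,Z_k$. The action of $E_k$ on $I_k^{ab}$ factors through $\Pi$, which lies in homological degree $0$. Hence $I_k^{ab}$ vanishes in homological degrees above $k$. In homological degrees up to $k$ it coincides with $I_\infty^{ab}$. So its homology is concentrated in homological degree $k$.

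Brackets of length $r$ in the spectral sequence therefore have homological degree $rk$, and all its differentials vanish. It follows that $H_*(I_k)$ is generated as a Lie algebra by $H_k(I_k)$. Finally, $y$ lies in $I_k$, and every $\partial$-cycle of homological degree $k$ is the boundary of an element of $\LL_{k+1,*}$.
\end{proof}

\begin{notation}\label{nm}
We shall use this lemma for families of perturbations. Given $m\geq1$, let
\[
\LL^{(m)}=\LL\ \oplus\ \bigl(t\Q[t]\otimes J_m\bigr)\ \subseteq\ \Q[t]\otimes\LL ,
\]
where $t$ has degree $0$. This is a resolution, regarded as a Lie algebra over $\Q$. It consists of the polynomial families which are constant modulo $J_m$. For $M=\LL$ or $M=\LL^{(m)}$, put $E_kM=M\cap(\Q[t]\otimes E_k)$. We consider only those perturbations of $\LL^{(m)}$ which are restrictions of $\Q[t]$-linear ones.
\end{notation}

\begin{lemma}\label{lstage}
Let $M$ be $\LL$ or $\LL^{(m)}$, let $k\geq1$ and $p\geq0$, and let $\Delta$ be a perturbation of $M$ with $\Delta^2=0$ on $E_{k+1}M$. If $y\in E_kM$ and $\Delta y\in F_{p-1}M$, then
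\[
y\in F_pM+\Delta E_{k+1}M .
\]
If $M=\LL$ and $\Delta y=0$, then more precisely
\begin{equation}\label{ecycle}
y=y_0+\Delta u+\sum_j\omega_j(\Delta x_{j1},\dots,\Delta x_{jr_j}),
\end{equation}
with $y_0\in F_0$, $u\in E_k$ and $x_{jl}\in\LL_{k+1,*}$.
\end{lemma}

\begin{proof}
Suppose that the top component $y_q$ of $y$ has homological degree $q>p$. As in Lemma \ref{lexact}, it is a $\partial$-cycle. Write $y_q=\sum_et^ey_{q,e}$, and express each $y_{q,e}\in E_k$ as in Lemma \ref{lganea}. With the resulting $u$ and $x_{jl}$, put
\[
c_e=u+\sum_j\omega_j(x_{j1},\Delta x_{j2},\dots,\Delta x_{jr_j})\in E_{k+1}M .
\]
If $e>0$ then $y_{q,e}\in J_m$, and so $c_e\in J_mM$. Hence $c=\sum_et^ec_e$ lies in $E_{k+1}M$. We have
\[
\Delta c_e=\Delta u+\sum_j\omega_j(\Delta x_{j1},\dots,\Delta x_{jr_j}),
\]
and this lies in $E_kM$ because $\Delta x_{jl}\in F_kM$. Moreover $\Delta c$ lies in $F_qM$ and has top component $y_q$. So $y-\Delta c\in F_{q-1}M\cap E_kM$, and $\Delta(y-\Delta c)=\Delta y$. Both assertions follow by descending induction on $q$.
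\end{proof}

Recall that a map $w:\W\to\X$ has $\cat w\leq n$ if its rationalization lifts to the $n$-th Ganea space $G_n$ of $\X_\Q$, and that $\cat\X=\cat(\id_\X)$. Here $G_1=\Sigma\Omega\X_\Q$, and $G_{k+1}$ is obtained from $G_k$ by attaching a cone on the join of $k+1$ copies of $\Omega\X_\Q$. Simply-connected suspensions are rationally wedges of spheres. Hence $G_n$ has a cellular Lie model $A$ with $A=A_{n-1}$; see \cite[\S\S24, 27, 28]{FHT}.

\begin{prop}\label{pcat}
Let $(\LL,D)$ be a filtered model for $\X$, and let $w:\W\to\X$ have $\cat w\leq n$. Then a model $L_W\to(\LL,D)$ of $w$, with $L_W$ cellular, factors up to homotopy through $E_{n-1}$. In particular, if $\cat\X\leq n$ there is a DGL map
\[
s:(\LL,D)\to(E_{n-1},D)
\]
whose composite with the inclusion induces the identity of $\Pi^X$.
\end{prop}

\begin{proof}
It suffices to deform a map $\chi:A\to(\LL,D)$, with $A=A_{n-1}$ cellular, into $E_{n-1}$. Suppose that $\chi(A_{p-1})\subseteq E_{p-1}$, and let $v$ be a basis element of $W_p$. Then $\chi(dv)$ is a cycle of $E_{p-1}$ which bounds in $\LL$.

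We claim that $\chi(dv)=Dx$ for some $x\in E_p$. This is trivial for $p=0$. For $p=1$ it holds because boundaries in $F_0$ lie in $DF_1$. For $p\geq2$, Lemma \ref{lstage} gives $\chi(dv)\in F_0+DE_p$, and the part in $F_0$ again lies in $DF_1$.

The cycle $\chi(v)-x$ lies in $F_0+D\LL$, so $\chi(v)\in E_p+D\LL$. By Lemma \ref{lhep} we may deform $\chi$ so that $\chi(A_p)\subseteq E_p$.
\end{proof}

\begin{prop}\label{preal}
Let $\X$ and $\Y$ be any simply-connected spaces, and let $\varphi:\Pi^X\to\Pi^Y$ be a Lie map for which $\op{n}_\varphi$ vanishes, where $n\geq2$. If $w:\W\to\X$ has $\cat w\leq n$, then $\varphi\circ w_*$ is induced by a map $\W_\Q\to\Y_\Q$.
\end{prop}

\begin{proof}
Let $g:E_n\to L_Y$ be an $n$-realization. By Lemma \ref{lstage}, any cycle $y\in E_{n-1}$ is homologous in $E_n$ to some $y_0\in F_0$. So $g(y)$ represents $\varphi\rho(y_0)=\varphi[y]$. Now compose $g$ with the map $L_W\to E_{n-1}$ of Proposition \ref{pcat}.
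\end{proof}

For example, let $\varphi$ be an isomorphism and let $w$ be the inclusion of the $N$-skeleton of $\X$, which always has finite category. If $\op{n}_\varphi$ vanishes for some $n\geq\cat w$, then $\X_\Q$ and $\Y_\Q$ have equivalent $(N-1)$-st Postnikov sections.

\section{Filtered automorphisms}\label{caut}

In this section and the next, $n\geq2$ is fixed and $\Pi$ is finite-dimensional in each degree. A filtered Lie endomorphism $f$ of $\LL$ induces an endomorphism $Qf$ of $Z_0=F_0/[F_0,F_0]$. We write $Z_0^{\leq N}$ for the part of $Z_0$ in degrees at most $N$.

\begin{lemma}\label{leig}
Let $f$ be a filtered Lie endomorphism of $\overline\Q\otimes\LL/J_{N+1}$ with $f\partial\equiv_2\partial f$. Then every eigenvalue of $f$ is a product of eigenvalues of $Qf$ on $\overline\Q\otimes Z_0^{\leq N}$. In particular, $f$ is invertible if $Qf$ is, and $f$ is unipotent if $Qf$ is the identity.
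\end{lemma}

\begin{proof}
Passing to the associated graded map, we may assume that $f$ preserves the bigrading and commutes with $\partial$. Suppose that some eigenvalue $\lambda$ is not such a product, and choose it in the least possible internal degree $i$. Let $V$ be its generalized eigenspace in internal degree $i$; this is a direct summand as a chain complex.

By the choice of $i$, the space $V$ meets the decomposables trivially. Since $\partial$ is decomposable, $\partial V=0$, so $V$ injects into homology. Hence $V$ lies in homological degree $0$ and injects into $\overline\Q\otimes Z_0$. Thus $\lambda$ is an eigenvalue of $Qf$, a contradiction.
\end{proof}

The hypothesis on $f$ holds whenever $\Delta'f\equiv_2f\Delta$ for two perturbations $\Delta,\Delta'$. Since $J_{N+1}$ vanishes in total degrees at most $N$, such an endomorphism of $\LL$ with $Qf$ invertible is an automorphism. Its inverse is filtered, by finite-dimensionality.

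\begin{prop}\label{pnormal}
Let $(\LL,D)$ be a filtered model for a space $\X$ of finite type. If an isomorphism $\varphi:\Pi^X\to\Pi^Y$ has an $(n-1)$-realization, then $\Y$ has a filtered model $(\LL,D')$ with $D'\equiv_nD$.
\end{prop}

\begin{proof}
Use $\varphi$ to choose a filtered model $(\LL,D'')$ for $\Y$ on the same bigraded model. We may take the $(n-1)$-realization to be a map $g:E_{n-1}\to(\LL,D'')$, and by Lemma \ref{lfilt} we may take it to be filtered. By Lemma \ref{lext} with $l=1$, it extends to a filtered endomorphism $f$ of $\LL$ with $D''f\equiv_nfD$. On $F_0$ we have $\rho f=\rho$, so $Qf$ is the identity and $f$ is an automorphism. Put $D'=f^{-1}D''f$.
\end{proof}

\begin{defn}
Given a filtered model $(\LL,D)$, let $\Gamma$ be the group of filtered Lie automorphisms $\gamma$ of $\LL$ such that $\gamma D\equiv_nD\gamma$. It is unchanged if $D$ is replaced by any $D'\equiv_nD$.
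\end{defn}

In the next section we obtain a polynomial family of endomorphisms which, in each degree, are invertible for all but finitely many values of the parameter. There may be no rational value which works in all degrees at once. The following lemma removes this difficulty.

\begin{lemma}\label{llift}
Let $f_a$ $(a\in\Q)$ be filtered Lie endomorphisms of $\LL$, depending polynomially on $a$ in each degree, with $f_aD\equiv_nDf_a$. Suppose that $Qf_a=1+a\xi$ for a fixed endomorphism $\xi$ of $Z_0$. If $c\in\Q$ and $1+c\xi$ is invertible on $Z_0^{\leq m}$, then there is a $\gamma\in\Gamma$ with $\gamma\equiv f_c\bmod J_{m+1}$.
\end{lemma}

\begin{proof}
We use standard facts on linear algebraic groups in characteristic zero \cite{Bo}. Let $\xi_N$ be the restriction of $\xi$ to $Z_0^{\leq N}$. By Lemma \ref{leig}, $f_a$ is invertible on $\LL/J_{N+1}$ whenever $1+a\xi_N$ is invertible, hence for all but finitely many $a$. Let $H_N\subseteq\GL(\LL/J_{N+1})$ be the Zariski closure of the group generated by the invertible $f_a$. It is defined over $\Q$. Its elements are filtered Lie automorphisms $h$ with $hD\equiv_nDh$, since these conditions define a closed subgroup.

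The image of $H_{N+1}$ in $H_N$ is closed and contains $f_a$ for almost all $a$. It therefore contains every invertible $f_a$, so $H_{N+1}\to H_N$ is a surjection of algebraic groups. Likewise, the image $S_N$ of $H_N$ in $\GL(Z_0^{\leq N})$ is the smallest closed subgroup containing all invertible $1+a\xi_N$ with $a\in\overline\Q$. Polynomials split over $\overline\Q$, so
\[
S_N=\{\,P(\xi_N)\ :\ P\text{ a polynomial},\ P(0)=1,\ P(\xi_N)\text{ invertible}\,\}.
\]
The kernel of $H_N\to S_N$ is unipotent, by Lemma \ref{leig}. Unipotent groups over $\Q$ have trivial first Galois cohomology \cite[III.2.1]{Se}, so $H_N(\Q)\to S_N(\Q)$ is onto.

We claim that $H_{N+1}(\Q)\to H_N(\Q)$ is onto. Let $h\in H_N(\Q)$ have image $P(\xi_N)$, with $P\in\Q[x]$ and $P(0)=1$. Let $\mu$ be the minimal polynomial of $\xi_N$, and put $P_b(x)=P(x)+b\,x\mu(x)$ for $b\in\Q$. The polynomials $P$ and $x\mu$ have no common root, so $P_b(\xi_{N+1})$ is invertible for almost all $b$. Lift one such element of $S_{N+1}(\Q)$ to $h'\in H_{N+1}(\Q)$.

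The image of $h'$ in $H_N(\Q)$ differs from $h$ by a unipotent element $v$, and it remains to lift $v$. Lift $\log v$ to a rational element of the Lie algebra of $H_{N+1}$. The nilpotent part of this lift is rational, lies in the same Lie algebra, and still maps to $\log v$. Its exponential lifts $v$, which proves the claim.

Starting from $f_c\in H_m(\Q)$, we can thus choose compatible elements of $H_N(\Q)$ for all $N\geq m$. They define the required $\gamma$.
\end{proof}

\section{Interpolating between filtered models}\label{cint}

Given two filtered models $(\LL,D)$ and $(\LL,D')$, put
\[
\theta=D'-D,\qquad D_a=D+a\theta\quad(a\in\Q).
\]
The next proposition is the central step of the proof.

\begin{prop}\label{pkey}
Suppose that $D'\equiv_nD$ and $D'\equiv D\bmod J_m$, and that $(\LL,D)$ models a space of rational category at most $n$. Then there are filtered Lie endomorphisms $f_a$ of $\LL$, depending polynomially on $a$ in each degree, such that:
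\begin{enumerate}
\item[(a)] $f_aD\equiv_nDf_a$;
\item[(b)] $f_aD\equiv D_af_a\bmod J_{m+1}$;
\item[(c)] $f_a\equiv\id\bmod J_m$;
\item[(d)] $Qf_a=1+a\xi$ for a fixed endomorphism $\xi$ of $Z_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=\LL^{(m)}$ (\S\ref{nm}). Since $\theta$ takes values in $J_m$, the derivation $\Delta=D+t\theta$ is a perturbation of $M$. From $D^2=(D+\theta)^2=0$ we get $D\theta+\theta D=-\theta^2$, and so
\[
\Delta^2=(t^2-t)\,\theta^2 .
\]
Now $\theta$ and $\theta^2$ are derivations, with $\theta\equiv_n0$ and $\theta^2\equiv_{2n}0$. Also $\theta^2\LL\subseteq\theta J_m\subseteq J_{m+1}$. Consequently:
\begin{itemize}
\item $\Delta=D$ on $E_{n-1}$;
\item $\Delta^2=0$ on $E_{2n-1}M$, and also on $M/J_{m+1}M$;
\item $\Delta^2\equiv_{n+1}0$ on $M$.
\end{itemize}
We may therefore regard the map $s$ of Proposition \ref{pcat} as a DGL map $(\LL,D)\to(E_nM,\Delta)$.

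\medskip\noindent\emph{Step 1: the generators $Z_0$.}
Let $z$ be a basis element of $Z_0$, and apply \eqref{ecycle} to the $D$-cycle $s(z)\in E_{n-1}$. The resulting $y_0$ is homologous to $z$ in $(\LL,D)$, so $y_0-z\in DF_1\subseteq DE_{n-1}$. Thus
\[
s(z)=z+Du+\sum_j\omega_j(Dx_{j1},\dots,Dx_{jr_j}),
\]
with $u\in E_{n-1}$ and $x_{jl}\in\LL_{n,*}$. We have $Dx_{jl}=\Delta x_{jl}-t\theta x_{jl}$. The first term is a boundary in $E_nM$. The second lies in $F_0M$, and so is a cycle. A bracket of cycles with a boundary among its entries is a boundary. Hence $s(z)$ differs by a boundary of $E_nM$ from
\begin{equation}\label{ezero}
g(z)=z+\sum_j\omega_j(-t\theta x_{j1},\dots,-t\theta x_{jr_j})\in F_0M .
\end{equation}
By Lemma \ref{lhep} there is a DGL map $\chi_0:(\LL,D)\to(E_nM,\Delta)$ given on $Z_0$ by \eqref{ezero}. Modulo brackets, only the terms with $r_j=1$ contribute to the sum. So $g(z)$ is congruent to $z+t\xi(z)$ for a linear endomorphism $\xi$ of $Z_0$.

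\medskip\noindent\emph{Step 2: the generators $Z_1,\dots,Z_{n-1}$.}
For $1\leq p\leq n-1$ we construct a DGL map
\[
\chi_p:(\LL,D)\to(E_{n+p}M,\Delta)
\]
which is filtered on $E_p$ and agrees with $\chi_{p-1}$ on $E_{p-1}$. The target is a DGL because $n+p\leq2n-1$. For $z\in Z_p$ we have $\chi_{p-1}(z)\in E_{n+p-1}M$ and
\[
\Delta\chi_{p-1}(z)=\chi_{p-1}(Dz)\in F_{p-1}M .
\]
Lemma \ref{lstage}, with $k=n+p-1$, gives $\chi_{p-1}(z)\in F_pM+\Delta E_{n+p}M$. Lemma \ref{lhep} now provides $\chi_p$.

Let $g:E_{n-1}\to M$ be the restriction of $\chi_{n-1}$. It is filtered, satisfies $\Delta g=gD$, and extends \eqref{ezero}.

\medskip\noindent\emph{Step 3: the remaining generators.}
Project $\chi_{n-1}$ to the DGL $(M/J_{m+1}M,\Delta)$. Lemma \ref{lfilt} replaces it by a filtered DGL map $\bar f:\LL\to M/J_{m+1}M$, without changing it on $E_{n-1}$. By Lemma \ref{lext}, $g$ extends to a filtered Lie map $f:\LL\to M$ with
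\[
\Delta f\equiv_nfD\qquad\text{and}\qquad\Delta f\equiv fD\bmod J_{m+1}M .
\]

\medskip\noindent\emph{Step 4: evaluation.}
Let $h_a:\LL\to\LL$ be $f$ followed by evaluation at $t=a$. Since $D_a\equiv_nD$, the maps $h_a$ satisfy (a) and (b). By Step 1 they satisfy (d). By the definition of $M$, we have $h_a\equiv h_0\bmod J_m$.

As $Qh_0$ is the identity, $h_0$ is an automorphism by Lemma \ref{leig}. By (a) it lies in $\Gamma$, and by (b) it commutes with $D$ modulo $J_{m+1}$. The maps $f_a=h_ah_0^{-1}$ therefore satisfy (a)--(d).
\end{proof}

\begin{prop}\label{piso}
Let $(\LL,D)$ and $(\LL,D')$ be filtered models with $D'\equiv_nD$. If both model spaces of rational category at most $n$, then they are isomorphic DGLs.
\end{prop}

\begin{proof}
Suppose that $D'\equiv D\bmod J_m$; this always holds for $m=1$. Apply Proposition \ref{pkey} to the pair $(D,D')$, obtaining $f_a$ and $\xi$. Apply it also to $(D',D)$, obtaining $f'_a$ and $\xi'$. The two lines are the same, traversed in opposite directions:
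\[
D'+(1-c)(D-D')=D_c .
\]
Choose $c\in\Q$ so that $1+c\xi$ and $1+(1-c)\xi'$ are both invertible on $Z_0^{\leq m}$. This excludes only finitely many values. By Lemma \ref{llift} there are $\alpha,\beta\in\Gamma$ which agree with $f_c$ and $f'_{1-c}$, respectively, modulo $J_{m+1}$. Then
\[
\alpha D\equiv D_c\,\alpha\qquad\text{and}\qquad\beta D'\equiv D_c\,\beta\qquad\bmod J_{m+1},
\]
and both $\alpha$ and $\beta$ are the identity modulo $J_m$. So $\gamma_m=\beta^{-1}\alpha\in\Gamma$ satisfies
\[
\gamma_m\equiv\id\bmod J_m,\qquad
\gamma_m^{-1}D'\gamma_m\equiv_nD,\qquad
\gamma_m^{-1}D'\gamma_m\equiv D\bmod J_{m+1}.
\]
Now $(\LL,\gamma_m^{-1}D'\gamma_m)$ is a filtered model isomorphic to $(\LL,D')$, so it too models a space of category at most $n$. We may thus repeat the argument with this differential in place of $D'$, and with $m+1$ in place of $m$.

This produces automorphisms $\gamma_1,\gamma_2,\dots$. Since $J_m$ vanishes in total degrees below $m$, the products $\gamma_1\gamma_2\cdots\gamma_m$ are eventually constant in each total degree. Their limit $\gamma$ is an automorphism of $\LL$ with $\gamma^{-1}D'\gamma=D$, for the original $D'$.
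\end{proof}

\section{Rational homotopy type}\label{crht}

Before collecting the results, we show that neither the bounds nor the hypotheses can be relaxed.

\begin{example}\label{ecp}
The space $\CP^n$ has category $n$, and minimal model $\Lambda(x,y)$ with $|x|=2$ and $dy=x^{n+1}$. Modulo words of length greater than $n$, this is also the model of $\CP^\infty\times\bS^{2n+1}$. By Proposition \ref{psull}, the operations of order at most $n-1$ do not distinguish these two spaces.

The same proposition applies to the automorphism $x\mapsto x$, $y\mapsto2y$ of the truncated model. So the corresponding automorphism of the homotopy Lie algebra of $\CP^n$ has an $(n-1)$-realization. It is not induced by a rational self-map, since a map which fixes $x$ must fix $y$.
\end{example}

\begin{example}\label{esum}
For $n\geq3$ and $0\neq\lambda\in\Q$, let $\X_\lambda$ have minimal model $\Lambda(x,y,u,v)$, where
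\[
|x|=|y|=2,\qquad du=xy,\qquad dv=x^n-\lambda y^n .
\]
Its cohomology is $\Q[x,y]/(xy,\,x^n-\lambda y^n)$. We may take $\X_\lambda$ to be a finite complex of dimension $2n$, so $\cat\X_\lambda\leq n$. All these models agree modulo words of length greater than $n-1$. By Proposition \ref{psull}, the operations of order at most $n-2$ do not distinguish them.

An isomorphism between two of the cohomology algebras must preserve the relation $xy$ up to a scalar, and so must permute the lines $\Q x$ and $\Q y$. It can thus change $\lambda$ only by inversion and by multiplication by an $n$-th power. Hence distinct primes $\lambda$ give distinct rational homotopy types. For $n$ even, $\lambda=1$ and $\lambda=-1$ give the closed manifolds $\CP^n\#\CP^n$ and $\CP^n\#\overline{\CP^n}$, which are likewise inequivalent.
\end{example}

\begin{example}\label{efat}
Let $\T$ be the $6$-skeleton of $\bS^3\times\bS^3\times\bS^3$, which has category $2$. Its homotopy Lie algebra is the coproduct of an abelian Lie algebra on three classes of degree $2$ with the free Lie algebra on the triple Whitehead product, of degree $7$ (see \cite{L}). The homotopy Lie algebra of a wedge is the coproduct of those of its summands. So $\T$ has the same homotopy Lie algebra as the finite complex $(\bS^3\times\bS^3\times\bS^3)\vee\bS^8$, which has category $3$.

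Now let $\X$ be a wedge of countably many copies of $\T$, and let $\Y=\X\vee\bS^8$. Both have category $2$. We have $\Pi^X\cong\Pi^Y$, since adding one free generator of degree $7$ to countably many changes nothing. But $H_8(\X;\Q)=0$ and $H_8(\Y;\Q)=\Q$.
\end{example}

\begin{thm}\label{tmain}
Let $n\geq2$, let $\X$ and $\Y$ be simply-connected spaces with $\cat\X\leq n$, and let $\varphi:\Pi^X\to\Pi^Y$ be an isomorphism of Lie algebras.
\begin{enumerate}
\item[(a)] If the operations $\op{k}_\varphi$ vanish for $2\leq k\leq n$, then $\varphi$ is induced by an equivalence $\X_\Q\simeq\Y_\Q$.
\item[(b)] If $\X$ has finite type, $\cat\Y\leq n$, and the operations $\op{k}_\varphi$ vanish for $2\leq k\leq n-1$, then $\X_\Q\simeq\Y_\Q$.
\item[(c)] The bound $n$ in (a) cannot be lowered, and for $n\geq3$ neither can the bound $n-1$ in (b). In (b), one cannot omit the hypothesis of finite type or the hypothesis on $\cat\Y$, and $\varphi$ itself need not be realizable.
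\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Proposition \ref{preal} with $w$ the identity of $\X$.

In (b), $\varphi$ has an $(n-1)$-realization; for $n=2$ this is automatic. By Proposition \ref{pnormal}, $\X$ and $\Y$ have filtered models $(\LL,D)$ and $(\LL,D')$ with $D'\equiv_nD$. These are isomorphic by Proposition \ref{piso}.

Part (c) follows from Examples \ref{ecp}, \ref{esum} and \ref{efat}.
\end{proof}

Theorem A follows, since all the operations vanish for an isomorphism induced by a rational equivalence.

\begin{proof}[Proof of Corollary B]
Part (b) follows from Theorem \ref{tmain}(b) and Proposition \ref{psull} with $k=n-1$. The assertion about Lie algebras in part (a) is the case $n=2$ of Theorem \ref{tmain}(b).

Finally, $H_*(\Omega\X;\Q)$ is the enveloping algebra of $\Pi^X$, by the Milnor--Moore theorem. Campos, Petersen, Robert-Nicoud and Wierstra proved that positively graded DGLs over $\Q$ are quasi-isomorphic if their enveloping algebras are quasi-isomorphic as associative algebras \cite[Theorem B and the completeness criterion following it]{CPRW}. Applied to $\Pi^X$ and $\Pi^Y$ with zero differential, this shows that an isomorphism of Pontryagin algebras implies $\Pi^X\cong\Pi^Y$.
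\end{proof}

\end{document}
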